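\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Cp}{Cap}

\title{Strong renewal theorems outside sets of small capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a distribution on $\R^d$ attracted, without centering, to a stable
law with exponent $\alpha<d$ and continuous Green function. When
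$\alpha\le d/2$, the strong renewal theorem can fail. We show, with no local
condition on $F$, that it fails only on sets whose Riesz capacity of order
$2\alpha$ is dominated by the L\'evy measure of the limit. Conversely, when the
stable density is positive at the origin, and for renewal processes with
$\alpha<1/2$, every such set is a set of failure for some $F$. This gives the
exact form of the density zero theorem of Garsia and Lamperti. For centered
walks with finite variance, the Green function is asymptotic to the Newtonian
kernel outside a set that is thin at infinity for the capacity of order $4$,
and every thin set occurs. We also show that, up to a set of vanishing capacity,
the strong renewal theorem is decided by a single integral of $F$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $S_n=X_1+\cdots+X_n$ be a random walk in $\R^d$ whose steps are independent
copies of a vector $X$ with law $F$. We study
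\begin{equation}\label{e:U}
 U(x+I)=\sum_{n=0}^\infty\P\{S_n\in x+I\},\qquad I=[0,1)^d,
\end{equation}
as $x\to\infty$ in $\Z^d$. The only condition on the tails of $F$ is
\begin{equation}\label{e:DA}
 S_n/a_n\xrightarrow{D}\zeta,\qquad a_n=A^{-1}(n),
\end{equation}
where $A$ is regularly varying with exponent $\alpha\in(0,2]$, $\alpha<d$, and
$\zeta$ is strictly $\alpha$-stable and not concentrated on a hyperplane. This
covers walks on the line with infinite mean and exponent $\alpha<1$, as well as
centered walks with finite variance in dimension $d\ge3$. The strong renewal
theorem (SRT) is the statement that $|x|^dU(x+I)/A(|x|)$ approaches the value at
$x/|x|$ of the Green function of the limiting stable process.

The SRT needs no further assumption when $\alpha>d/2$, and it can fail
otherwise; see Garsia and Lamperti \cite{GL}, Williamson \cite{W} and Erickson
\cite{E}. Most later work looks for conditions on $F$ that exclude failure. On
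the line, Doney \cite{D} and Vatutin and Topchii \cite{VT} assumed a pointwise
bound on $\P\{X\in x+I\}$. Chi \cite{Chi} replaced it with an integral bound
that tolerates occasional large values. Caravenna and Doney \cite{CD} then found
necessary and sufficient conditions. For two-sided walks these involve iterated
integrals of $F$, whose order grows like $1/\alpha$. Sufficient conditions in
higher dimensions are given in \cite{W,Chi2,B}. With finite variance, the
asymptotic always holds for $d=3$ \cite{Sp}, while for $d\ge4$ additional moment
conditions are used \cite{U1}.

This article asks what is true for \emph{every} $F$ satisfying \eqref{e:DA}. The
classical answer for renewal processes is that the lower limit in the SRT is
always correct, and that the limit is correct outside a set of density zero
\cite{GL,E}. To our knowledge, the sets that can actually occur have not been
identified in any dimension.

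Density does not identify them. As an example, let $d=1$ and
$\P\{X=n^2\}=cn^{-1-2\alpha}$ for $n\ge1$, so that $A(x)$ is a multiple of
$x^\alpha$. At a square $x$, the first step alone gives
$x^{1-\alpha}U(x+I)\ge cx^{1/2-2\alpha}$. Thus, if $\alpha<1/4$, the SRT fails
along the whole sequence of squares. One might expect a more elaborate law to do
the same for each $\alpha<1/2$. This is not so: we will see that for
$\alpha>1/4$, every law with such tails satisfies the SRT along almost all
squares.

The right measure of size is a capacity. It is not the capacity of the walk,
whose kernel is $A(|z|)/|z|^d$, but the one with kernel
\begin{equation}\label{e:kernel}
 A(|z|)^2/|z|^d\approx|z|^{2\alpha-d}.
\end{equation}
Let $\Pi$ be the L\'evy measure of $\zeta$, and normalize the capacity so that a
ball of radius $R$ has capacity of order $1$. We will show that the part of a
region $RB$ in which the error in the SRT exceeds $\tau$ has capacity at most
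$C\Pi(B)/\tau+o(1)$ as $R\to\infty$. We will also show that any set obeying a
bound of this form is a set of failure for a suitable $F$. The converse covers
all limits with $\alpha<2$ whose density is positive at the origin, and all
limits on the line with $\alpha<1/2$.

As an application, we treat centered walks with finite variance and no higher
moment. Here the description is a Wiener series: the exceptional sets are
exactly the sets that are thin at infinity for the capacity of order $4$. As a
second application, we show that the first of the integrals in \cite{CD} decides
the SRT up to a set of vanishing capacity, in every dimension.

The source of \eqref{e:kernel} is familiar from \cite{D,CD}. A walk that reaches
$x$ in few steps makes one long jump, and summing over the time of that jump
produces the kernel $U*U$. The difficulty is that $U*U$ need not be bounded by
\eqref{e:kernel}, because the SRT may also fail on all smaller scales. The
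iterated integrals of \cite{CD} keep track of these failures one at a time. We
control them all at once by a capacitary weak type inequality, proved with a
stopping time decomposition in the manner of Calder\'on and Zygmund; compare
Z\'o \cite{Zo}. Limits of Riesz potentials outside thin and semi-thin sets are a
classical subject, from which we borrow the terminology; see Mizuta
\cite{M1,M2}.

Section~\ref{s:results} contains the statements and Section~\ref{s:proofs} the
proofs. A routine consequence of the local limit theorem is left to the
Appendix.

\section{Main results}\label{s:results}

We write $|x|$ for the maximum norm and $\|\mu\|$ for the total mass of a
measure. The law $F$ is called arithmetic if its support generates the group
$\Z^d$, and nonarithmetic if its support generates a dense subgroup of $\R^d$.
We always assume that it is one or the other; on the line this is only a choice
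of units. We take $A$ continuous and strictly increasing on $[0,\infty)$ with
$A(0)=0$, and set $a_t=A^{-1}(t)$. Let $g$ be the density of $\zeta$ and $\Pi$
its L\'evy measure, so that $\Pi=0$ if $\alpha=2$. Put
\[
 g_t(y)=t^{-d/\alpha}g(t^{-1/\alpha}y),\qquad
 \Lambda(y)=\int_0^\infty g_t(y)\dd t .
\]
The following condition concerns the limit law only, and is in force throughout.

\begin{assumption}\label{a:cont}
$\Lambda$ is finite and continuous on $\R^d\setminus\{0\}$.
\end{assumption}

It is automatic if $d=1$, if $\alpha=2$, or if $\zeta$ is rotation invariant.
For $d=1$ one has $\Lambda(1)=\alpha\int_0^\infty u^{-\alpha}g(u)\dd u$. Let
\[
 \Gamma=\{y\in\R^d:1\le|y|\le2\},\qquad
 D_k=\{x\in\Z^d:2^k\le|x|<2^{k+1}\},
\]
and define the error in the SRT by
\begin{equation}\label{e:Delta}
 \Delta(x)=\frac{2^{kd}}{A(2^k)}U(x+I)-\Lambda(2^{-k}x),\qquad x\in D_k .
\end{equation}
Since $\Lambda$ is homogeneous of degree $\alpha-d$, the SRT holds along a set
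$E\subset\Z^d$ if and only if $\Delta(x)\to0$ as $|x|\to\infty$ in $E$.

The dyadic form of \eqref{e:kernel}, normalized at scale $2^k$, is
\begin{equation}\label{e:kappa}
 \kappa_k(z)=1+\sum_{j=0}^k\frac{w_j}{w_k}\1\{|z|<2^j\},\qquad
 w_j=\frac{A(2^j)^2}{2^{jd}},\qquad z\in\Z^d .
\end{equation}
For finite $E\subset\Z^d$, let
\begin{equation}\label{e:cap}
\begin{split}
 \Cp_k(E)&=\min\{\|\mu\|:\kappa_k*\mu\ge1\text{ on }E\}\\
 &=\max\{\|\nu\|:\nu\text{ is carried by }E,\
   \kappa_k*\nu\le1\text{ on }\Z^d\},
\end{split}
\end{equation}
where $\mu$ and $\nu$ are nonnegative measures on $\Z^d$. As $\kappa_k=1$ off a
finite set, the equality is the duality theorem for a finite linear program.
Clearly $\Cp_k$ is monotone and subadditive, and a point has capacity
$1/\kappa_k(0)$. If $A(r)=r^\alpha$ and $\alpha<d/2$, then
\begin{equation}\label{e:riesz}
 \kappa_k(z)\asymp1+\Bigl(\frac{2^k}{1+|z|}\Bigr)^{d-2\alpha},
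\end{equation}
so $\Cp_k$ is a rescaled Riesz capacity of order $2\alpha$.

For any $E\subset\Z^d$, put $c_k(E)=\Cp_k(E\cap D_k)$. We call $E$ \emph{thin}
if $\sum_kc_k(E)<\infty$, and \emph{semi-thin} if $c_k(E)\to0$. We call it
\emph{$\Pi$-dominated} if there is $M<\infty$ such that
\begin{equation}\label{e:dom}
 \limsup_{k\to\infty}c_k(E\cap2^kB)\le M\,\Pi(B)
 \qquad\text{for all compact }B\subset\Gamma .
\end{equation}

\begin{theorem}\label{t:main}
Let \eqref{e:DA} hold. Then $\liminf_{|x|\to\infty}\Delta(x)\ge0$. Moreover,
there are constants $C,\eta>0$ such that for each $\tau>0$, the set
$E_\tau=\{x:\Delta(x)>\tau\}$ has the following properties.
\begin{itemize}
\item[(a)] For every compact $B\subset\Gamma$,
\[
 \limsup_{k\to\infty}c_k(E_\tau\cap2^kB)\le\frac{C\,\Pi(B)}{\tau}.
\]
\item[(b)] For all large $k$,
$c_k(E_\tau)\le C\tau^{-1}A(2^k)\,\P\{|X|>\eta2^k\}$.
\end{itemize}
\end{theorem}

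The next result says that nothing more can be asserted about the exceptional
set. Given an arithmetic $F$, let $\mathcal A$ be the class of all arithmetic
laws that satisfy \eqref{e:DA} with the same $A$ and $\zeta$. We write $\Delta'$
for the error \eqref{e:Delta} of a law $F'\in\mathcal A$.

\begin{theorem}\label{t:sharp}
Let $F$ be arithmetic and let \eqref{e:DA} hold with $\alpha<2$. Suppose that
$g(0)>0$, or that $d=1$ and $\alpha<1/2$. Let $E\subset\Z^d$ be infinite.
\begin{itemize}
\item[(a)] There is $F'\in\mathcal A$ with
$\liminf_{|x|\to\infty,\,x\in E}\Delta'(x)>0$ if and only if $E$ is
$\Pi$-dominated.
\item[(b)] There is $F'\in\mathcal A$ with $\Delta'(x)\to\infty$ along $E$ if
and only if $E$ is semi-thin.
\end{itemize}
If $d=1$, $F(\N)=1$ and $E\subset\N$, then $F'$ can be chosen with $F'(\N)=1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Part (a) determines the sets to which the lower limit theorem of
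\cite{GL} can be restricted. Namely, $\liminf_{x\in E}\Delta'(x)=0$ for every
$F'\in\mathcal A$ if and only if $E$ is not $\Pi$-dominated.
\item[(2)] If $\alpha>d/2$, then $\kappa_k$ is bounded uniformly in $k$, so the
capacity of a nonempty set is bounded below. Since $\Pi$ has no atoms,
Theorem~\ref{t:main}(a) shows that each $E_\tau$ is finite. This is the
classical case of the SRT.
\item[(3)] A $\Pi$-dominated set need not be semi-thin. On the line, with
$A(r)=r^\alpha$, $\alpha<1/2$ and $\Pi((1,\infty))>0$, take about
$2^{k(1-2\alpha)}$ equally spaced points in each interval $[2^k,2^{k+1})$.
\item[(4)] We do not prove a converse when $g(0)=0$ and either $d\ge2$ or
$\alpha=1/2$. Theorem~\ref{t:main} does apply to those cases.
\end{itemize}
\end{remark}

The example in the Introduction is explained by the next statement. The case
$h=1$ is the density zero theorem.

\begin{cor}\label{c:powers}
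Let $d=1$, $A(r)=r^\alpha$ with $\alpha<1/2$, and $\Pi((1,\infty))>0$. Let $F$
be arithmetic and satisfy \eqref{e:DA}, and let $h\in\N$. If
$\alpha>(h-1)/(2h)$, then $\Delta(n^h)\to0$ as $n\to\infty$ outside a set of
density zero. If $\alpha\le(h-1)/(2h)$, then there is $F'\in\mathcal A$ with
$\liminf_n\Delta'(n^h)>0$.
\end{cor}

Now suppose that $d\ge3$, $\E X=0$ and $\E|X|^2<\infty$, and let $\Sigma$ be the
covariance matrix. Take $A(r)=r^2$. Then $w_j=2^{j(4-d)}$, so thinness depends
only on $d$, and $\Lambda(x)$ is the Newtonian kernel, a positive multiple of
$(x\cdot\Sigma^{-1}x)^{1-d/2}$.

\begin{theorem}\label{t:gauss}
Let $d\ge3$.
\begin{itemize}
\item[(a)] For every $F$ with mean zero and finite variance, there is a thin set
$N$ such that $U(x+I)\sim\Lambda(x)$ as $|x|\to\infty$, $x\in\Z^d\setminus N$.
\item[(b)] For every infinite thin set $N$, there is an arithmetic $F$ with mean
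zero and finite variance such that $U(x+I)/\Lambda(x)\to\infty$ along $N$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] For $d=3$ the thin sets are finite. For $d=4$, a set with one point
in $D_k$ for each $k\in K$ is thin if and only if $\sum_{k\in K}1/(k+1)<\infty$.
A coordinate axis is thin if and only if $d\ge6$.
\item[(2)] Comparing Theorem~\ref{t:main}(b) with the capacity of a point shows
that $N$ can be omitted if $\P\{|X|>r\}$ is $o(r^{2-d})$ for $d\ge5$, or
$o(r^{-2}/\ln r)$ for $d=4$. This is in line with the moment conditions of
\cite{U1}.
\item[(3)] Uchiyama \cite{U2} proved that Wiener's test holds for all centered
walks on $\Z^d$ with finite variance, despite the possible failure of the Green
function asymptotic. Theorem~\ref{t:gauss} locates that failure. For $d\ge5$ the
capacity in question is comparable to the branching capacity \cite{ASS}, and
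$\sum_kc_k(N)$ is then the series in Zhu's test for branching recurrence
\cite{Zhu}. These facts are not used below.
\end{itemize}
\end{remark}

Finally we consider where the SRT holds for a given $F$. For $m\ge1$, let
\begin{equation}\label{e:J}
 J_m(x)=\frac{2^{kd}}{A(2^k)}\sum_{j=0}^{k-m}w_j\,\P\{|X-x|\le2^j\},
 \qquad x\in D_k .
\end{equation}
Say that the \emph{one-jump condition} holds on $E$ if
\begin{equation}\label{e:OJ}
 \lim_{m\to\infty}\ \limsup_{|x|\to\infty,\,x\in E}J_m(x)=0 .
\end{equation}
For $d=1$ and $E=\N$, this is the dyadic form of the condition on $\tilde I_1$
in \cite{CD}.

\begin{theorem}\label{t:one}
Let \eqref{e:DA} hold and let $E\subset\Z^d$.
\begin{itemize}
\item[(a)] If \eqref{e:OJ} holds, then there is a semi-thin set $N$ such that
the SRT holds along $E\setminus N$.
\item[(b)] If $g(0)>0$ and the SRT holds along $E$, then \eqref{e:OJ} holds.
\end{itemize}
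Hence, if $g(0)>0$, the SRT holds along $E$ outside a semi-thin set if and only
if the one-jump condition holds on $E$ outside a semi-thin set.
\end{theorem}

The set $N$ in (a) cannot be dropped. For $d=1$, $E=\N$ and each $\alpha<1/3$,
an example in \cite{CD} satisfies \eqref{e:OJ} but not the SRT.

\section{Proofs for SRT}\label{s:proofs}

The letters $c$ and $C$ denote positive constants that may depend on $F$ and $A$
and may change between occurrences. We use Potter's bounds \cite{BGT} without
comment: for each $\varepsilon>0$, the ratio $A(\lambda r)/A(r)$ lies between
$c\lambda^{\alpha-\varepsilon}$ and $C\lambda^{\alpha+\varepsilon}$ for all
$\lambda,r\ge1$. Since $A$ is increasing,
\begin{equation}\label{e:w}
 w_j\le2^dw_{j+1}.
\end{equation}
By the convergence criterion for triangular arrays \cite[Chapter~15]{K},
\eqref{e:DA} implies that $A(r)\P\{X/r\in\cdot\}\to\Pi$ vaguely on
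$\R^d\setminus\{0\}$, and that for $r\ge1$,
\begin{equation}\label{e:trunc}
 \P\{|X|>r\}+\frac{|\E[X;|X|\le r]|}{r}+\frac{\E[|X|^2;|X|\le r]}{r^2}
 \le\frac{C}{A(r)} .
\end{equation}

It is convenient to work in continuous time. Let $Y_t$ be the compound Poisson
process with L\'evy measure $F$, and let $p_t(y)=\P\{Y_t\in y+I\}$ for
$y\in\R^d$. Then $U(x+I)=\int_0^\infty p_t(x)\dd t$ and $Y_t/a_t\to\zeta$ in
law. The law of $Y_1$ has an atom at $0$, so it is strongly aperiodic on $\Z^d$
in the arithmetic case and nonlattice otherwise. The local limit theorems of
Rva\v ceva \cite{R} and Stone \cite{St} therefore give
\begin{equation}\label{e:LLT}
 \sup_{y\in\R^d}|a_t^d\,p_t(y)-g(y/a_t)|\to0,\qquad t\to\infty .
\end{equation}
Noninteger $t$ are covered because $Y_t-Y_{\lfloor t\rfloor}$ is tight and $g$
is bounded and uniformly continuous. Let $\cT_0=(0,A(1)]$ and
$\cT_j=(A(2^{j-1}),A(2^j)]$ for $j\ge1$. By \eqref{e:LLT},
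\begin{equation}\label{e:sup}
 \sup_y\,[p_t(y)+p_{t/2}(y)]\le C2^{-jd},\qquad t\in\cT_j .
\end{equation}

\subsection{An auxiliary result}

For $L:\Z^d\to[0,\infty)$ and $\theta>0$, put
\[
 \|L\|_{j,\theta}=\sum_{v\in\Z^d}(1+|v|)^\theta\max_{|z-2^jv|<2^j}L(z).
\]
The following weak type inequality is the key step. It does not require
$\sum_jL_j$ to be bounded by a multiple of $\kappa_k$.

\begin{lemma}\label{l:weak}
Suppose $\|L_j\|_{j,\theta}\le Mw_j/w_k$ for $0\le j\le k$. Then for every
finite measure $\mu$ on $\Z^d$ and every $\tau>0$,
\[
 c_k\Bigl(\Bigl\{x:\sum_{j=0}^kL_j*\mu(x)>\tau\Bigr\}\Bigr)
 \le\frac{CM\|\mu\|}{\tau},
\]
where $C$ depends only on $d$ and $\theta$.
\end{lemma}

\begin{proof}
We may assume $M=1$. Write $u_j=w_j/w_k$ and
$\beta_j(v)=\max_{|z-2^jv|<2^j}L_j(z)$. Let $\mathcal Q_j$ be the partition of
$\Z^d$ into the cubes $2^jv+[0,2^j)^d$, and let $Q_j(y)$ be the cube containing
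$y$. If $x\in Q_j(y)+2^jv$, then
\begin{equation}\label{e:cube}
 L_j(x-y)\le\beta_j(v),\qquad|x-y|<2^j(1+|v|).
\end{equation}
Let $E$ be the part of the level set in $D_k$, and let $\nu$ attain the maximum
in \eqref{e:cap}. For all $x$ we have
$\sum_ju_j\nu(Q_j(x))\le\kappa_k*\nu(x)\le1$. Hence
\begin{equation}\label{e:nu}
 u_j\nu(Q)\le1\quad(Q\in\mathcal Q_j),\qquad
 \sum_{j=0}^ku_j\sum_{Q\in\mathcal Q_j}\nu(Q)^2\le\|\nu\| .
\end{equation}

Define
\[
 P_j(y)=\sum_{i=j}^ku_i\,\mu(Q_i(y)),\quad 0\le j\le k,\qquad P_{k+1}(y)=0 .
\]
Let $j(y)$ be the largest $j$ with $P_j(y)>\tau$, and $j(y)=-1$ if there is
none. Let $\mu^{(j)}$ be the restriction of $\mu$ to $\{y:j(y)<j\}$. Then
\begin{equation}\label{e:good}
 \sum_{j=0}^ku_j\sum_{Q\in\mathcal Q_j}\mu^{(j)}(Q)^2
 \le\int P_{j(y)+1}(y)\,\mu(\mathrm dy)\le\tau\|\mu\| .
\end{equation}
By \eqref{e:cube}, the bound $\sum_v\beta_j(v)\le u_j$ and the Cauchy--Schwarz
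inequality, it follows from \eqref{e:nu} and \eqref{e:good} that
\begin{equation}\label{e:good2}
 \sum_j\int L_j*\mu^{(j)}\dd\nu
 \le\sum_j\sum_v\beta_j(v)\sum_{Q\in\mathcal Q_j}\nu(Q+2^jv)\,\mu^{(j)}(Q)
 \le\bigl(\tau\|\nu\|\,\|\mu\|\bigr)^{1/2}.
\end{equation}

Next let $\Omega$ be the set of $x$ such that $|x-y|<2^{j(y)}$ for some $y$ with
$j(y)\ge0$. For such $x$ and $y$, and for $i\ge j(y)$, the cube $Q_i(y)$ is
contained in $\{z:|z-x|<2^{i+1}\}$. So by \eqref{e:w},
\[
 \tau<P_{j(y)}(y)\le\|\mu\|+\sum_{i<k}u_i\,\mu\{z:|z-x|<2^{i+1}\}
 \le2^d\,\kappa_k*\mu(x).
\]
Integrating against $\nu$ and using $\kappa_k*\nu\le1$ gives
\begin{equation}\label{e:Omega}
 \tau\nu(\Omega)\le2^d\|\mu\| .
\end{equation}

Finally, let $0\le j\le j(y)$. If $x\notin\Omega$, then $|x-y|\ge2^{j(y)}$. By
\eqref{e:cube} and \eqref{e:nu},
\[
 \int_{\Omega^c}L_j(x-y)\,\nu(\mathrm dx)
 \le\frac1{u_j}\sum_{v:\,1+|v|>2^{j(y)-j}}\beta_j(v)\le2^{-\theta(j(y)-j)} .
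\]
Summing over $j\le j(y)$ and integrating in $y$,
\begin{equation}\label{e:bad}
 \sum_j\int_{\Omega^c}L_j*(\mu-\mu^{(j)})\dd\nu\le C\|\mu\| .
\end{equation}
Since $\sum_jL_j*\mu>\tau$ on the support of $\nu$, the bounds
\eqref{e:good2}--\eqref{e:bad} yield
$\tau\|\nu\|\le C\|\mu\|+(\tau\|\nu\|\,\|\mu\|)^{1/2}$. Thus
$\tau\|\nu\|\le C\|\mu\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $x\in D_k$ and $1\le m\le k$, the contribution of small times is
\[
 V_m(x)=\frac{2^{kd}}{A(2^k)}\int_0^{A(2^{k-m})}p_t(x)\dd t .
\]
The proof rests on the following two lemmas. The first is proved in the
Appendix.

\begin{lemma}\label{l:bulk}
$\lim_{m\to\infty}\limsup_{|x|\to\infty}|\Delta(x)-V_m(x)|=0$.
\end{lemma}

Set $\theta=\alpha/5$, $q=1+d/\alpha$ and $\eta=1/(4q)$. For $y,z\in\Z^d$,
define
\[
 K_j(z)=\int_{\cT_j}t\,\sup_{u\in I}p_t(z-u)\dd t,\qquad
 \mu_k(y)=A(2^k)\,\P\{X\in y+I,\ |X|>\eta2^k\}.
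\]
By \eqref{e:trunc}, $\|\mu_k\|$ is bounded.

\begin{lemma}\label{l:small}
We have $\|K_j\|_{j,2\theta}\le Cw_j$. If $2^{-m}\le\eta$ and $k\ge m$, then
\begin{equation}\label{e:Vupper}
 V_m(x)\le C2^{-m\alpha}+\frac1{w_k}\sum_{j=0}^{k-m}K_j*\mu_k(x),
 \qquad x\in D_k .
\end{equation}
\end{lemma}

We first deduce the theorem. For $l\ge0$, let
$K_j^l(z)=K_j(z)\1\{|z|\ge2^{j+l}\}$. Only those $v$ with $1+|v|>2^l$ contribute
to the norm of $K_j^l$, so
\begin{equation}\label{e:far}
 \|K_j^l\|_{j,\theta}\le C2^{-l\theta}w_j .
\end{equation}
Since $V_m\ge0$, Lemma~\ref{l:bulk} gives $\liminf\Delta\ge0$. Fix $\tau>0$. By
the two lemmas, for each large $m$ and then all large $k$,
\begin{equation}\label{e:incl}
 \frac1{w_k}\sum_{j=0}^{k-m}K_j*\mu_k(x)>\frac\tau2,\qquad
 x\in E_\tau\cap D_k .
\end{equation}
Part (b) now follows from Lemma~\ref{l:weak}.

For (a), fix $l\ge2$ and take $m\ge l$. Let $B_l$ be the closed
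$2^{-l}$-neighborhood of $B$, and let $\mu_k'$ be the restriction of $\mu_k$ to
$2^kB_l$. Vague convergence gives $\limsup_k\|\mu_k'\|\le\Pi(B_{l-1})$. If
$x\in2^kB$ and $y\notin2^kB_l$, then $|x-y|>2^{k-l}\ge2^{j+m-l}$ for all
$j\le k-m$. Hence
\[
 K_j*\mu_k(x)\le K_j*\mu_k'(x)+K_j^{m-l}*\mu_k(x),\qquad x\in2^kB .
\]
Insert this in \eqref{e:incl}, and apply Lemma~\ref{l:weak} to each of the two
resulting sums at level $\tau/4$. By \eqref{e:far},
\[
 \limsup_{k\to\infty}c_k(E_\tau\cap2^kB)
 \le\frac C\tau\bigl[\Pi(B_{l-1})+2^{-(m-l)\theta}\bigr].
\]
Letting $m\to\infty$ and then $l\to\infty$ proves (a). \qed

\begin{proof}[Proof of Lemma~\ref{l:small}]
We combine a Fuk--Nagaev bound with a splitting of the time interval into two
halves, as in the local large deviation estimates of \cite{CD}. For $s\ge1$, let
$Y_t^s$ be the sum of the jumps of $Y$ up to time $t$ that have norm at most
$s$. For $\lambda\ge0$ and $|u|\le1$ we have
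$e^{\lambda u}-1\le\lambda u+e^\lambda u^2$. So \eqref{e:trunc} and the
exponential Chebyshev inequality, applied to each coordinate with both signs,
give
\begin{equation}\label{e:FN}
 \P\{|Y_t^s|\ge r\}\le2d\exp\{-\lambda r/s+Cte^\lambda/A(s)\}.
\end{equation}

Let $t\in\cT_j$ and $s=2^j$. The event that no jump of norm larger than $s$
occurs by time $t/2$ is independent of $Y^s$, and has probability at least $c$
by \eqref{e:trunc}. So \eqref{e:sup} implies
$\sup_y\P\{Y_{t/2}^s\in y+I\}\le C2^{-jd}$. If $Y_t^s\in y+I$, then the
increment of $Y^s$ over one of the two halves of $[0,t]$ has norm at least
$(|y|-1)/2$. Conditioning on that increment and using \eqref{e:FN} with
$\lambda=1$,
\[
 \P\{Y_t^s\in y+I\}\le C2^{-jd}\exp\{-|y|/2^{j+1}\}.
\]
The variable $Z_t=Y_t-Y_t^s$ is independent of $Y_t^s$. Therefore
\[
 \sup_{|y-2^jv|\le2^{j+1}}p_t(y)\le C2^{-jd}\,\E\exp\{-|v-2^{-j}Z_t|/2\}.
\]
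Since $2\theta<\min(\alpha,1)$, subadditivity and \eqref{e:trunc} give
\[
 \E|Z_t|^{2\theta}\le t\,\E[|X|^{2\theta};|X|>2^j]\le C2^{2\theta j}.
\]
Thus
\[
 \sum_v(1+|v|)^{2\theta}\sup_{|y-2^jv|\le2^{j+1}}p_t(y)
 \le C2^{-jd}\,\E\bigl[1+|2^{-j}Z_t|^{2\theta}\bigr]\le C2^{-jd}.
\]
Multiplying by $t$ and integrating over $\cT_j$ proves the first assertion.

Now let $s=\eta2^k$, $x\in D_k$ and $t\in\cT_j$ with $j\le k-m$. Then $s\ge1$
and $t\le A(s)$. Suppose $Y_t\in x+I$ and no jump has norm larger than $s$. The
increment over one half of $[0,t]$ then has norm at least $2^{k-2}=qs$. By
\eqref{e:sup}, and \eqref{e:FN} with $e^\lambda=A(s)/t$, this event has
probability at most $C2^{-jd}[A(2^j)/A(2^k)]^q$. As $\alpha(q+1)=d+2\alpha$, its
total contribution to $V_m(x)$ is at most
\[
 C\sum_{j\le k-m}2^{(k-j)d}\Bigl[\frac{A(2^j)}{A(2^k)}\Bigr]^{q+1}
 \le C2^{-m\alpha}.
\]
On the complementary event, at least one jump has norm larger than $s$. By the
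Mecke formula, the expected number of such jumps on $\{Y_t\in x+I\}$ is
\[
 t\int_{|y|>s}p_t(x-y)\,F(\mathrm dy)
 \le\frac{t}{A(2^k)}\sum_{y\in\Z^d}\mu_k(y)\sup_{u\in I}p_t(x-y-u).
\]
Integration in $t$ gives the second term in \eqref{e:Vupper}.
\end{proof}

\subsection{Proof of Theorem \ref{t:one}}

We need a lower bound on $V_m$. For later use, we state it in two cases:
\begin{itemize}
\item[(i)] $g(0)>0$; in this case put $H=\R^d$.
\item[(ii)] $d=1$, $\alpha<1/2$, $\zeta>0$ a.s., and $F$ is arithmetic with
$F(\{1\})>0$; in this case put $H=[0,\infty)$.
\end{itemize}
Let $J_m^H$ be defined by \eqref{e:J} with the probability replaced by
$\P\{|X-x|\le2^j,\ x-X\in H\}$. Like $J_m$, it is nonincreasing in $m$.

\begin{lemma}\label{l:lower}
In cases (i) and (ii), there are $c>0$ and $l\ge0$ such that for each large $m$
and then all large $|x|$, $V_m(x)\ge cJ_{m+l}^H(x)$.
\end{lemma}

\begin{proof}
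Let $x\in D_k$. Let $\tilde p_t(z)$ be the probability that $Y_t\in z+I$ and no
jump up to time $t$ has norm $2^{k-1}$ or more. Keeping only the paths with
exactly one such jump,
\begin{equation}\label{e:onejump}
 p_t(x)\ge t\int_{|y-x|\le2^{k-m}}\tilde p_t(x-y)\,F(\mathrm dy).
\end{equation}
For $t\in\cT_j$ with $j\le k-m$, the Mecke formula and \eqref{e:sup} give
\begin{equation}\label{e:tilde}
 p_t(z)-\tilde p_t(z)\le Ct\,\P\{|X|\ge2^{k-1}\}\,2^{-jd}
 \le C2^{-m\alpha/2}\,2^{-jd}.
\end{equation}
Also $\int_{\cT_j}t\dd t\ge cA(2^j)^2$.

In case (i), by \eqref{e:LLT} and \eqref{e:tilde} there are $j_0\ge l\ge0$ such
that, for large $m$, $\tilde p_t(z)\ge c2^{-jd}$ whenever $j_0\le j\le k-m$,
$t\in\cT_j$ and $|z|\le2^{j-l}$. So by \eqref{e:onejump},
\[
 V_m(x)\ge\frac{c\,2^{kd}}{A(2^k)}\sum_{j=j_0}^{k-m}w_j\,\P\{|X-x|\le2^{j-l}\}.
\]
We have $w_j\ge2^{-ld}w_{j-l}$. The finitely many terms of $J_{m+l}$ that are
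missing from this sum are each bounded by a constant times its first term. This
proves the claim.

In case (ii), $g>0$ on $(0,\infty)$. In the same way, there is $j_0\ge1$ such
that $\tilde p_t(z)\ge c2^{-j}$ for $j_0\le j\le k-m$, $t\in\cT_j$ and
$2^{j-1}<z\le2^j$. Each integer $0\le z\le2^{j_0-1}$ can be reached by jumps of
size $1$. Since $\alpha<1/2$, we have $\sum_{i\ge j}w_i\le Cw_j$. Together these
facts show that for large $k$ and all integers $0\le z\le2^{k-m}$,
\[
 \int_0^{A(2^{k-m})}t\,\tilde p_t(z)\dd t\ge c\sum_{i=0}^{k-m}w_i\1\{z\le2^i\}.
\]
The claim follows from \eqref{e:onejump}, with $l=0$.
\end{proof}

Part (b) of Theorem~\ref{t:one} is immediate from Lemmas~\ref{l:bulk}
and~\ref{l:lower}. For part (a), fix $\tau>0$ and $l\ge0$. By
Lemma~\ref{l:small} and \eqref{e:w},
\[
 K_j(z)\le C2^{ld}w_{j+l}\1\{|z|<2^{j+l}\}+K_j^l(z).
\]
So for $m>l$ and $x\in D_k$,
\[
 \frac1{w_k}\sum_{j\le k-m}K_j*\mu_k(x)
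 \le C2^{ld}J_{m-l}(x)+\frac1{w_k}\sum_{j\le k-m}K_j^l*\mu_k(x).
\]
By \eqref{e:OJ}, for large $m$ the first term on the right is at most $\tau/4$
at all but finitely many $x\in E$. Then \eqref{e:incl}, \eqref{e:far} and
Lemma~\ref{l:weak} give
\[
 \limsup_{k\to\infty}c_k(E\cap E_\tau)\le C2^{-l\theta}/\tau .
\]
As $l$ is arbitrary, $E\cap E_\tau$ is semi-thin. Choose $k_1<k_2<\cdots$ with
$c_k(E\cap E_{1/i})\le1/i$ for $k\ge k_i$, and put
\begin{equation}\label{e:diag}
 N=\bigcup_{i\ge1}\ \bigcup_{k_i\le k<k_{i+1}}E\cap E_{1/i}\cap D_k .
\end{equation}
Then $N$ is semi-thin and $\Delta\to0$ along $E\setminus N$. \qed

\subsection{Proof of Theorem \ref{t:sharp}}

In both parts, necessity follows from Theorem~\ref{t:main}(a) applied to $F'$.
For part (b), take $B=\Gamma$ and let $\tau\to\infty$.

For sufficiency, we first reduce to one of the cases (i) and (ii). If $g(0)=0$,
then $d=1$, $\alpha<1/2$, and $\zeta$ has a fixed sign. By reflection we may
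assume $\zeta>0$. Move half of some atom of $F$ to the point $1$. This changes
the characteristic function at $\xi$ by $O(|\xi|)$, and $n/a_n\to0$, so
\eqref{e:DA} is preserved.

The new law will place mass close to $E$, according to the following lemma.

\begin{lemma}\label{l:cover}
Let $H=\R^d$, or let $d=1$ and $H=[0,\infty)$. Suppose that $1\le m\le k$,
$G\subset D_k$ and $\Cp_k(G)\le2^{-md-5}$. Then there is a measure $\rho$ on
$\Z^d$, carried by the points within distance $2^{k-m}$ of $G$, such that
$\|\rho\|\le32\Cp_k(G)$ and
\begin{equation}\label{e:cover}
 \sum_{j=0}^{k-m}\frac{w_j}{w_k}\,\rho\{y:|x-y|<2^j,\ x-y\in H\}\ge1,
 \qquad x\in G .
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is $\rho_0$ with $(\kappa_k\1_H)*\rho_0\ge1$ on $G$ and
$\|\rho_0\|\le16\Cp_k(G)$. For $H=\R^d$ this follows from \eqref{e:cap}.

Let $H=[0,\infty)$. By linear programming duality, it is enough to show that
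$\|\nu\|\le16\Cp_k(G)$ whenever $\nu$ is carried by $G$ and
$\sum_{x\ge y}\kappa_k(x-y)\nu(x)\le1$ for all $y$. Such a $\nu$ satisfies
$\int\kappa_k*\nu\dd\nu\le2\|\nu\|$. So its restriction $\nu'$ to
$\{\kappa_k*\nu\le4\}$ has mass at least $\|\nu\|/2$. Given $x\in\Z$, let $x'$
be a nearest point of the support of $\nu'$. For $y$ in that support,
$|x'-y|\le2|x-y|$, and hence $\kappa_k(x-y)\le2\kappa_k(x'-y)$ by \eqref{e:w}.
Thus $\kappa_k*\nu'\le8$ everywhere, and $\Cp_k(G)\ge\|\nu\|/16$. The claim is
proved.

By \eqref{e:w}, the constant term and the terms with $j>k-m$ in \eqref{e:kappa}
add up to at most $2^{md}$. They contribute at most $2^{md}\|\rho_0\|\le1/2$ to
the potential of $\rho_0$. Hence we can take for $\rho$ the restriction of
$2\rho_0$ to the points within distance $2^{k-m}$ of $G$.
\end{proof}

If a law $F'$ satisfies $F'\ge b\rho/A(2^k)$, then \eqref{e:cover} says that its
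function $J_m^H$ is at least $b$ on $G$. By Lemmas~\ref{l:bulk}
and~\ref{l:lower}, it therefore suffices to construct $F'\in\mathcal A$, with
$F'\ge F/2$, such that for some $m(k)\to\infty$ and all large $k$,
\begin{equation}\label{e:goal}
 J_{m(k)}^H(x)\ge b_k\ \text{ under }F',\qquad x\in E\cap D_k .
\end{equation}
Here $b_k$ must be a positive constant for (a), and must tend to infinity for
(b). We obtain $F'$ by moving mass of $F$, in one step for each large $k$. Fix
an atom $x_0$ of $F$, and skip those $k$ for which $E\cap D_k$ is empty.

\emph{Case 1: $E$ is semi-thin.} Choose $m(k)\to\infty$ with $m(k)\le k$ and
$c_k(E)\le2^{-m(k)d-5}$ for large $k$. Let $\rho_k$ be given by
Lemma~\ref{l:cover} for $E\cap D_k$, and put $b_k=c_k(E)^{-1/2}$. Add the
measure $b_k\rho_k/A(2^k)$ to $F$, and take its mass, which is $o(1/A(2^k))$,
from the atom at $x_0$.

\emph{Case 2: $E$ satisfies \eqref{e:dom} with $M\ge1$.} The measure $\Pi$ has
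no atoms and does not charge spheres centered at $0$. So for each $m$, a
sufficiently fine grid in general position gives a finite partition
$\mathcal P_m$ of $\Gamma$ into Borel sets $B$ with
\[
 \operatorname{diam}B\le2^{-m},\qquad\Pi(\partial B)=0,\qquad
 M\,\Pi(B)<2^{-md-5}.
\]
For each such $B$, we have $A(2^k)F(D_k\cap2^kB)\to\Pi(B)$, and \eqref{e:dom}
applies to the closure of $B$. Hence, if $m(k)\to\infty$ slowly enough, then
$c_k(E\cap2^kB)\le2^{-m(k)d-5}$ for all large $k$ and all
$B\in\mathcal P_{m(k)}$, and
\begin{equation}\label{e:deficit}
 \sum_{B\in\mathcal P_{m(k)}}
 \bigl[c_k(E\cap2^kB)-MA(2^k)F(D_k\cap2^kB)\bigr]^+\to0 .
\end{equation}
Let $\rho_{k,B}$ be given by Lemma~\ref{l:cover} for $E\cap D_k\cap2^kB$, and
put $b_k=1/(64M)$. Add the measure $b_k\rho_{k,B}/A(2^k)$ to $F$. Its mass is at
most $c_k(E\cap2^kB)/[2MA(2^k)]$. Take this mass proportionally from the
restriction of $F$ to $D_k\cap2^kB$, using at most half of that restriction, and
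take any remainder from $x_0$. The first portion is moved by at most
$2^{k-m(k)+1}$. By \eqref{e:deficit}, the remainders add up to $o(1/A(2^k))$.

In both cases, step $k$ changes $F$ by a signed measure $\sigma_k$ of total mass
zero, carried by $\{|y|\le2^{k+2}\}$. The mass moved is $O(1/A(2^k))$, and the
sum of mass times distance moved is $o(2^k/A(2^k))$. In particular, the vector
$v=\int y\,\sigma_k(\mathrm dy)$ is $o(2^k/A(2^k))$. If $\alpha\ge1$, then for
each coordinate $i$ we also move mass $2^{-k}|v_i|$ from $x_0$ to
$x_0-\operatorname{sign}(v_i)2^ke_i$, where $e_i$ is the $i$th unit vector.
Including this in $\sigma_k$ keeps the above properties and makes
$\int y\,\sigma_k(\mathrm dy)=0$.

Let $F'=F+\sum_{k\ge k_0}\sigma_k$. Here $k_0$ is so large that $|x_0|<2^{k_0}$
and at most half of the atom at $x_0$ is used. Then $F'$ is an arithmetic law,
$F'\ge F/2$, and \eqref{e:goal} holds. If $F$ and $E$ are carried by $\N$, then
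so is $F'$.

It remains to check \eqref{e:DA} for $F'$. The Fourier transforms satisfy
\[
 A(2^k)|\hat\sigma_k(\xi)|\le C\min\{1,\ \varepsilon_k2^k|\xi|\}
 \qquad\text{with }\varepsilon_k\to0,
\]
and also $A(2^k)|\hat\sigma_k(\xi)|\le C(2^k|\xi|)^2$ if $\alpha\ge1$. Fix
$\xi$, and let $2^{r(n)}\le a_n<2^{r(n)+1}$. For each $i\in\Z$, the quantity
$n|\hat\sigma_{r(n)+i}(\xi/a_n)|$ tends to $0$. Since $\alpha<2$, it is also
bounded by $C2^{-c|i|}$, uniformly over $n$ with $r(n)+i\ge k_0$. By dominated
convergence, $n|\hat F'(\xi/a_n)-\hat F(\xi/a_n)|\to0$. Thus
$\hat F'(\xi/a_n)^n$ and $\hat F(\xi/a_n)^n$ have the same limit, and
$F'\in\mathcal A$. \qed

\subsection{Proof of Theorem \ref{t:gauss}}

By Theorem~\ref{t:main}(b) and
\[
 \sum_k4^k\,\P\{|X|>\eta2^k\}\le C\,\E|X|^2<\infty,
\]
each $E_\tau$ is thin. Choose $k_1<k_2<\cdots$ with
$\sum_{k\ge k_i}c_k(E_{1/i})\le2^{-i}$, and define $N$ by \eqref{e:diag} with
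$E=\Z^d$. Then $N$ is thin and $\Delta\to0$ outside $N$. Since $\Lambda$ is
bounded below on $\Gamma$, part (a) follows.

For (b), choose $b_k\to\infty$ with $\sum_kb_kc_k(N)<\infty$. Choose
$m(k)\to\infty$ so that Lemma~\ref{l:cover}, with $H=\R^d$, applies to
$N\cap D_k$ for all large $k$, and let $\rho_k$ be the resulting measure. Let
$\check\rho_k$ be its reflection through the origin, and put
\[
 \sigma=\sum_{k\ge k_0}b_k4^{-k}(\rho_k+\check\rho_k).
\]
Then $\int|y|^2\sigma(\mathrm dy)\le C\sum_kb_kc_k(N)<\infty$, and
$\|\sigma\|<1$ if $k_0$ is large. Let $F=\sigma+(1-\|\sigma\|)F_0$, where $F_0$
is the step law of simple random walk. This law is arithmetic and symmetric, and
has finite variance. By \eqref{e:cover}, $J_{m(k)}\ge b_k$ on $N\cap D_k$. As
$g(0)>0$, Lemmas~\ref{l:bulk} and~\ref{l:lower} give $\Delta\to\infty$ along
$N$. \qed

\subsection{Proof of Corollary \ref{c:powers}}

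Let $G=\{n^h:n\in\N\}$ and $n_k=2^{k/h}$. On $[1,2]$ the measure $\Pi$ is
comparable to Lebesgue measure.

Suppose $\alpha\le(h-1)/(2h)$, that is, $1/h\le1-2\alpha$. By \eqref{e:riesz}, a
point has capacity at most $C/n_k$. For compact $B\subset\Gamma$, the upper
limit of $\#(G\cap2^kB)/n_k$ is at most the Lebesgue measure of
$\{y>0:y^h\in B\}$, and so at most $C\Pi(B)$. By subadditivity $G$ is
$\Pi$-dominated, and Theorem~\ref{t:sharp}(a) applies.

Now suppose $1/h>1-2\alpha$. Fix $\tau>0$ and an interval $B\subset[1,2]$ of
length $\delta$. Let $\nu$ be the counting measure on
$G\cap E_\tau\cap D_k\cap2^kB$, and write $\|\nu\|=s_kn_k$, so that $s_k\le C$.
The points of $G\cap D_k$ are at least $2^k/n_k$ apart. So by \eqref{e:riesz},
\[
 \sup_x\kappa_k*\nu(x)
 \le C2^{k(1-2\alpha)}+C\sum_{1\le i\le s_kn_k}(n_k/i)^{1-2\alpha}
 \le Cn_k\bigl[o(1)+s_k^{2\alpha}\bigr].
\]
By \eqref{e:cap}, $c_k(E_\tau\cap2^kB)\ge cs_k/[o(1)+s_k^{2\alpha}]$. Then
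Theorem~\ref{t:main}(a) gives
\[
 \limsup_{k\to\infty}s_k\le(C\delta/\tau)^{1/(1-2\alpha)}.
\]
Cover $[1,2]$ with $1/\delta$ such intervals and let $\delta\to0$. Since
$1/(1-2\alpha)>1$, we obtain $\#(G\cap E_\tau\cap D_k)=o(n_k)$. Thus
$\{n:\Delta(n^h)>\tau\}$ has density zero for every $\tau>0$. A diagonal choice
as in \eqref{e:diag} finishes the proof. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:bulk}]
Fix $m$, and let $R=2^k$ and $x\in D_k$. The substitution $t=sA(R)$ gives
\[
 \frac{R^d}{A(R)}U(x+I)-V_m(x)
 =\int_{A(2^{-m}R)/A(R)}^\infty R^d\,p_{sA(R)}(x)\dd s .
\]
As $k\to\infty$, the lower limit of integration tends to $2^{-m\alpha}$. For
fixed $s>0$ we have $a_{sA(R)}/R\to s^{1/\alpha}$. So by \eqref{e:LLT},
\[
 \sup_{x\in D_k}|R^dp_{sA(R)}(x)-g_s(x/R)|\to0 .
\]
Choose $\varepsilon>0$ with $d/\alpha-\varepsilon>1$. For large $k$ and
$s\ge2^{-m\alpha-1}$, both terms in this difference are at most
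$C_ms^{-d/\alpha+\varepsilon}$, by \eqref{e:LLT} and Potter's bounds for $a_t$.
Dominated convergence yields
\[
 \limsup_{|x|\to\infty}|\Delta(x)-V_m(x)|
 \le\sup_{y\in\Gamma}\Bigl[\Lambda(y)-\int_{2^{-m\alpha}}^\infty g_s(y)\dd s\Bigr].
\]
The last integral is continuous in $y$ and increases to $\Lambda(y)$ as
$m\to\infty$. By Assumption~\ref{a:cont} and Dini's theorem, the convergence is
uniform on $\Gamma$.
\end{proof}

\end{document}
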